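\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the cylindrical estimates]{A short proof of the cylindrical estimates for the Cheeger constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 49Q10. Secondary: 49R05, 35P15}
\keywords{Cheeger constant, cylinders, submodularity, convex sets, shape optimization}

\begin{document}

\begin{abstract}
Pratelli and Saracco showed that the Cheeger constant of a cylinder $\Omega\times(0,L)$ exceeds that of its bounded, open cross-section $\Omega$ by a term of order $1/L$. We give a short proof, with an explicit constant, by comparing a set with one of its vertical translates. We also include a complete derivation of the application: in every dimension, the ratio between the first Dirichlet eigenvalue of the $p$-Laplacian and the $p$-th power of the Cheeger constant has a minimizer among bounded convex sets.
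\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^N$ be nonempty, open and bounded. Its Cheeger constant is
\[
h(\Omega):=\inf\left\{\,\frac{P(E)}{|E|}\,:\,E\subseteq\Omega,\ |E|>0\,\right\},
\]
where $P$ is the distributional perimeter in $\R^N$; see~\cite{Leo15} for a survey. For $1<p<+\infty$, this constant bounds from below the first Dirichlet eigenvalue of the $p$-Laplacian,
\[
\lambda_p(\Omega):=\inf\left\{\,\frac{\|\nabla u\|_p^p}{\|u\|_p^p}\,:\,u\in C^\infty_c(\Omega)\setminus\{0\}\,\right\}.
\]
Indeed, Cheeger's inequality~\cite{Che70,LW97} states that
\begin{equation}\label{eq:cheeger}
F_p[\Omega]:=\frac{\lambda_p^{1/p}(\Omega)}{h(\Omega)}\ge\frac1p\,.
\end{equation}

The minimization of $F_p$ among convex sets was first studied by Parini~\cite{Par17}, who proved that a minimizer exists when $N=p=2$. Ftouhi~\cite{Fto21}, for $p=2$, and Briani, Buttazzo and Prinari~\cite{BBP23}, for all $p$, showed that a minimizer exists whenever the infimum is strictly smaller than it is one dimension below. Pratelli and Saracco~\cite{PS25} verified this condition for all $N\ge2$ and all $p$. They deduced it from their main theorem, according to which the cylinders $\Omega_L:=\Omega\times(0,L)$ satisfy
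\begin{equation}\label{eq:main}
h(\Omega)+\frac{c(\Omega)}{L}\le h(\Omega_L)\le h(\Omega)+\frac2L\qquad\text{for all }L\ge1\,,
\end{equation}
with $c(\Omega)>0$. Estimates of this type were known earlier for planar strips~\cite{KP11,LP16}, and circular cylinders were studied in~\cite{BP21}. For recent work on the opposite problem of maximizing $F_p$, see~\cite{CLS26,DP26}.

The difficulty in~\eqref{eq:main} lies in the lower bound. The only proof of it that we know is the one in~\cite{PS25}. It constructs one-sided limits of the horizontal sections of a set of finite perimeter, obtains by compactness a gap for the small subsets of $\Omega$, and then distinguishes four cases for a Cheeger set of $\Omega_L$.

Here we prove~\eqref{eq:main} without any of these steps, and without using optimal sets. Given $E\subseteq\Omega_L$, we slide a copy of $E$ upwards until its overlap with $E$ has a prescribed small volume. The union of the two copies lies in $\Omega\times\R$, so its ratio of perimeter to volume is at least $h(\Omega)$. Their intersection is small, so its ratio exceeds $h(\Omega)$ by a definite amount, thanks to the isoperimetric inequality. The submodularity of the perimeter passes this gain on to $E$.

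Applying submodularity to a set and its translates is a classical device, used for instance for plane-like minimal surfaces~\cite{CdlL01} and in Hamidoune's isoperimetric method~\cite{Ham96}. In the Cheeger problem, submodularity is the usual way to show that a union of Cheeger sets is a Cheeger set~\cite{LP16}. To our knowledge, it had not been applied to~\eqref{eq:main}.

Section~\ref{sec:estimates} contains the proof of~\eqref{eq:main}, followed by three refinements which are not needed elsewhere. In Section~\ref{sec:appl} we derive the existence of convex minimizers, following the scheme of~\cite{Fto21,BBP23,PS25}.

\section{Estimates}\label{sec:estimates}

We write points of $\R^{N+1}$ as $(x,t)\in\R^N\times\R$, and we let $A_t:=\{x:(x,t)\in A\}$ for $A\subseteq\R^{N+1}$. The volume of the unit ball of $\R^M$ is $\omega_M$. Besides the elementary properties of the perimeter, we use two textbook inequalities for sets of finite perimeter in $\R^M$. They are the isoperimetric inequality~\cite[Theorem~14.1]{Mag12},
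\begin{equation}\label{eq:iso}
\frac{P(A)}{|A|}\ge M\left(\frac{\omega_M}{|A|}\right)^{1/M}\qquad\text{if }0<|A|<+\infty\,,
\end{equation}
and submodularity~\cite[Lemma~12.22]{Mag12},
\begin{equation}\label{eq:sub}
P(A)+P(B)\ge P(A\cup B)+P(A\cap B)\,.
\end{equation}
Throughout this section $\Omega\subseteq\R^N$ is nonempty, open and bounded, so that $0<h(\Omega)<+\infty$ by~\eqref{eq:iso}. We set
\[
h:=h(\Omega)\,,\qquad r:=\frac Nh\,,\qquad V:=\omega_{N+1}r^{N+1}\,,\qquad \delta:=\min\left\{1,\frac V{|\Omega|}\right\}.
\]

\begin{thm}\label{thm:main}
The estimates~\eqref{eq:main} hold with $c(\Omega)=\delta/(2r)$.
\end{thm}

We first record two standard bounds. The first one, and the upper bound in~\eqref{eq:main}, are the easy estimates from which~\cite{PS25} also starts.

\begin{lem}\label{lem:basic}
Every bounded set $A\subseteq\Omega\times\R$ of finite perimeter satisfies
\begin{itemize}
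\item[(a)] $P(A)\ge h|A|$;
\item[(b)] $P(A)\ge(h+1/r)|A|$, if $0<|A|\le V$.
\end{itemize}
\end{lem}

\begin{proof}
Let $u_j\to\chi_A$ in $L^1(\R^{N+1})$ be mollifications of $\chi_A$, so that $\|\nabla u_j\|_1\le P(A)$. Along a subsequence, $u_j(\cdot,t)\to\chi_{A_t}$ in $L^1(\R^N)$ for a.e.\ $t$. For these $t$, the inclusion $A_t\subseteq\Omega$ and the lower semicontinuity of the total variation give
\[
h|A_t|\le P(A_t)\le\liminf_{j\to\infty}\int_{\R^N}|\nabla_xu_j(x,t)|\de x\,.
\]
Integrating in $t$ and using Fatou's lemma, we get~(a). If $0<|A|\le V$, then~\eqref{eq:iso} gives $P(A)/|A|\ge(N+1)/r=h+1/r$, which is~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F\subseteq\Omega$ has positive measure, then $F\times(0,L)$ has perimeter $LP(F)+2|F|$ and volume $L|F|$. Hence $h(\Omega_L)\le P(F)/|F|+2/L$, and the upper bound follows by taking the infimum over $F$.

For the lower bound, let $E\subseteq\Omega_L$ have finite perimeter and positive measure, and set $v:=\delta|E|/L$. We have $v\le|E|$ because $\delta\le1\le L$, and $v\le V$ because $|E|\le|\Omega|L$. The function $s\mapsto|E\cap(E+se_{N+1})|$ is continuous, equals $|E|$ at $s=0$ and vanishes at $s=L$. Thus $E$ has a vertical translate $E'$ with $|E\cap E'|=v$, and so $|E\cup E'|=2|E|-v$. We use~\eqref{eq:sub}, then Lemma~\ref{lem:basic}(a) for the union and Lemma~\ref{lem:basic}(b) for the intersection:
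\[
2P(E)\ge P(E\cup E')+P(E\cap E')\ge h\big(2|E|-v\big)+\Big(h+\frac1r\Big)v=2h|E|+\frac vr\,.
\]
Dividing by $2|E|$, we obtain $P(E)/|E|\ge h+\delta/(2rL)$, as required.
\end{proof}

\begin{rem}[Short cylinders]
The restriction $L\ge1$ is removed in~\cite{PS25} when $\Omega$ is convex. In fact it can be removed for every $\Omega$, at the price of a smaller constant. Let $L_0:=V/|\Omega|$. If $L\ge L_0$, the proof above works with $L_0$ in place of $\delta$. If $L\le L_0$, then $|\Omega_L|\le V$, and Lemma~\ref{lem:basic}(b) gives $h(\Omega_L)\ge(N+1)h/N$. Moreover $h(\Omega_L)\ge h((0,L))=2/L$, by the proof of Lemma~\ref{lem:basic}(a) with vertical lines in place of horizontal hyperplanes. Averaging these two bounds with weights $N/(N+1)$ and $1/(N+1)$, we find $h(\Omega_L)\ge h+2/((N+1)L)$.
\end{rem}

\begin{rem}[A sharp constant]
The same argument also gives
\begin{equation}\label{eq:sharp}
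h(\Omega_L)\ge h+\frac{\omega_{N+1}r^N}{|\Omega|\,L}\qquad\text{for all }L\ge L_0\,.
\end{equation}
Indeed, let $\mu$ be the infimum of $P(A)-h|A|$ among the bounded sets $A\subseteq\Omega\times\R$ of finite perimeter with $|A|\ge V$. By Lemma~\ref{lem:basic}(a), $0\le\mu<+\infty$. Any such $A$ has a vertical translate $A'$ with $|A\cap A'|=V$, and $A\cup A'$ is again admissible. Hence $2(P(A)-h|A|)\ge\mu+V/r$ by~\eqref{eq:sub} and Lemma~\ref{lem:basic}(b). Taking the infimum over $A$ yields $\mu\ge V/r$. Consequently, if $E\subseteq\Omega_L$ and $|E|\ge V$, then $P(E)/|E|\ge h+V/(r|\Omega|L)$. If $0<|E|\le V$, the same bound follows from Lemma~\ref{lem:basic}(b) and $L\ge L_0$. This proves~\eqref{eq:sharp}.

When $\Omega$ is a ball, its radius is $r$. For $L>2r$, take as $E\subseteq\Omega_L$ a cylinder of height $L-2r$ capped by two half-balls, a competitor considered in~\cite[Section~3.1]{BP21}. Then $P(E)-h|E|=\omega_{N+1}r^N$ and $|E|=|\Omega|L+O(1)$. Thus the constant in~\eqref{eq:sharp} is optimal for balls, for which
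\[
h(\Omega_L)=\frac Nr+\frac{\omega_{N+1}}{\omega_N\,L}+O(L^{-2})\qquad\text{as }L\to+\infty\,.
\]
For $N=1$ this agrees with the formula for rectangles in~\cite[Section~4.2]{KP11}.
\end{rem}

\begin{rem}[The upper bound is strict]
The upper bound is written as a strict inequality in the introduction of~\cite{PS25}, though not in the theorem proved there. To see that it is strict, let $F$ attain $h(\Omega)$, see~\cite[Proposition~3.5]{Leo15}, and put $H:=h+2/L$. The measure $|D\chi_F|$ is nonzero and singular with respect to the Lebesgue measure. Hence there is $0\le f\in C^\infty_c(\R^N)$ with $\gamma:=\int f\de|D\chi_F|-H\int_Ff\de x>0$. For small $\eps>0$, the set $E:=\{(x,t):x\in F,\ \eps f(x)<t<L\}$ has volume $L|F|-\eps\int_Ff\de x$. Adding up its lateral, top and bottom areas, we get
\[
P(E)\le\int(L-\eps f)\de|D\chi_F|+|F|+\int_F\sqrt{1+\eps^2|\nabla f|^2}\de x\,.
\]
Therefore $P(E)-H|E|\le-\gamma\eps+O(\eps^2)<0$, that is, $h(\Omega_L)<H$.
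\end{rem}

\section{Application}\label{sec:appl}

Fix $p\in(1,+\infty]$. We write $\Lambda:=\lambda_p^{1/p}$ if $p$ is finite, and $\Lambda:=1/\rho$ if $p=+\infty$, where $\rho$ is the inradius. In both cases $F_p:=\Lambda/h$. The functionals $\Lambda$ and $h$ are invariant under rigid motions, nonincreasing under inclusion and homogeneous of degree $-1$, so $F_p$ is scale invariant. We denote by $\K^N$ the class of nonempty, bounded, open, convex subsets of $\R^N$, and we set
\[
m_N:=\inf\big\{F_p[K]:K\in\K^N\big\}\,.
\]
The results of this section are those of~\cite[Section~3]{PS25}. We prove them in full, so that nothing from~\cite{Fto21,BBP23,PS25} has to be assumed. The eigenvalue estimate in the first proof is essentially~\cite[Lemma~2.4]{BBP23}.

\begin{thm}\label{thm:decrease}
If $\Omega\subseteq\R^N$ is nonempty, open and bounded, then $F_p[\Omega_L]<F_p[\Omega]$ for all large $L$. In particular, if the infimum of $F_p$ among the open sets, or among the convex sets, of $\R^N$ is attained by a bounded set, then the corresponding infimum in $\R^{N+1}$ is strictly smaller.
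\end{thm}

\begin{proof}
By the lower bound in~\eqref{eq:main}, it suffices to show that $\Lambda(\Omega_L)\le\Lambda(\Omega)+o(1/L)$. If $p=+\infty$, then $\Lambda(\Omega_L)=\Lambda(\Omega)$ as soon as $L\ge2\rho(\Omega)$. Otherwise, let $q:=\min\{p,2\}$. For $u\in C_c^\infty(\Omega)$ and $\varphi\in C_c^\infty(0,L)$, the function $w(x,t):=u(x)\varphi(t)$ satisfies $|\nabla w|^q\le|\varphi\nabla u|^q+|u\varphi'|^q$. The triangle inequality in $L^{p/q}$ then gives
\[
\|\nabla w\|_p^q\le\|\nabla u\|_p^q\,\|\varphi\|_p^q+\|u\|_p^q\,\|\varphi'\|_p^q\,.
\]
Dividing by $\|w\|_p^q=\|u\|_p^q\|\varphi\|_p^q$ and optimizing in $u$ and $\varphi$, we get
\[
\Lambda(\Omega_L)^q\le\Lambda(\Omega)^q+\Lambda((0,1))^q\,L^{-q}\,.
\]
This is enough, since $q>1$ and $\Lambda(\Omega)>0$.
\end{proof}

Next comes the existence criterion of~\cite[Theorem~1.2]{Fto21} and~\cite[Theorem~3.6]{BBP23}. The proof is a quantitative version of the argument by sections and inscribed cylinders given in~\cite{BBP23} and sketched in~\cite{PS25}.

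\begin{thm}\label{thm:criterion}
If $m_{N+1}<m_N$, then $F_p$ has a minimizer in $\K^{N+1}$.
\end{thm}

\begin{proof}
We claim that every $K\in\K^{N+1}$ with $h(K)=1$ and diameter $d>2$ satisfies
\begin{equation}\label{eq:long}
F_p[K]\ge m_N(1-\theta)^2\,,\qquad\text{where }\theta:=\sqrt{2/d}\,.
\end{equation}
Choose coordinates so that $\{0\}\times[0,d]\subseteq\overline K$, and let $K_t\in\K^N$ be any nonempty section. Being open and convex, $K$ contains
\[
(1-\theta)\big(K_t\times\{t\}\big)+\theta\big(\{0\}\times(0,d)\big)\,,
\]
which is a cylinder with cross-section $(1-\theta)K_t$ and height $\theta d>1$. The upper bound in~\eqref{eq:main} gives
\[
1=h(K)\le\frac{h(K_t)}{1-\theta}+\frac2{\theta d}=\frac{h(K_t)}{1-\theta}+\theta\,.
\]
Hence $\Lambda(K_t)\ge m_Nh(K_t)\ge m_N(1-\theta)^2$. On the other hand, $F_p[K]=\Lambda(K)\ge\inf_t\Lambda(K_t)$, the infimum being over the nonempty sections. For finite $p$ this follows from $|\nabla u|\ge|\nabla_xu|$ and Fubini's theorem, and for $p=+\infty$ it follows by cutting a ball contained in $K$ through its center. This proves~\eqref{eq:long}.

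Now take a minimizing sequence $\{K^j\}\subseteq\K^{N+1}$, scaled so that $h(K^j)=1$. Its diameters are bounded, by~\eqref{eq:long} and the assumption $m_{N+1}<m_N$. Its volumes are bounded away from zero, by~\eqref{eq:iso}. By Blaschke's selection theorem and the continuity of the volume~\cite[Section~1.8]{Sch14}, up to translations and a subsequence, the closures of the $K^j$ converge in the Hausdorff distance to the closure of some $K\in\K^{N+1}$, and we may assume $0\in K$. By convexity, for each $\eps\in(0,1)$ and all large $j$ we have $(1-\eps)K\subseteq K^j\subseteq(1+\eps)K$. The monotonicity and homogeneity of $\Lambda$ and $h$ now give $F_p[K]=\lim_jF_p[K^j]=m_{N+1}$.
\end{proof}

\begin{thm}\label{thm:existence}
For every $p\in(1,+\infty]$ and every $N\ge1$, the functional $F_p$ has a minimizer in $\K^N$, and $m_{N+1}<m_N$.
\end{thm}

\begin{proof}
By scale invariance $F_p$ is constant on $\K^1$, so $m_1$ is attained. If $m_N$ is attained, then $m_{N+1}<m_N$ by Theorem~\ref{thm:decrease}, and so $m_{N+1}$ is attained by Theorem~\ref{thm:criterion}. We conclude by induction.
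\end{proof}

It is known that $m_N\to1/p$ as $N\to+\infty$, see~\cite{Fto21,BBP23}. Since $m_N>m_{N+1}\ge1/p$, we recover the last observation of~\cite{PS25}.

\begin{cor}
In no fixed dimension is the constant $1/p$ in~\eqref{eq:cheeger} optimal among bounded convex sets.
\end{cor}

\end{document}
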